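\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sh}{\mathsf{a}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\title{Implicative Models of Second-Order Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maschio and Miquel proved that the topos of an implicative algebra $\A$ hosts a model $\W_\kappa$ of $\IZF$ for every strongly inaccessible $\kappa>|A|$. We turn this existence theorem into a classification, which extends Zermelo's theorem to all $\Set$-based triposes. The $\W_\kappa$ satisfy second-order $\IZF$, and internally they are the only second-order models containing the level $\W_{\mu^+}$, where $\mu=\max(|A|,\aleph_0)$. This size condition is automatic in the realizability topos of any partial combinatory algebra. If a measurable cardinal exists, it cannot be dropped in general. As a consequence, all toposes obtained from $\Set$-based triposes host second-order models of $\IZF$ if and only if there is a proper class of strongly inaccessible cardinals.
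\end{abstract}

\section{Introduction}

The triposes of Hyland, Johnstone and Pitts \cite{HJP} give a single recipe for building toposes out of forcing and out of realizability. Miquel showed that over $\Set$ each of them is presented by an implicative algebra \cite{miq1,miq2}. Using this presentation, Maschio and Miquel \cite{MM} associated a cumulative hierarchy to every implicative algebra $\A$. They proved that its level $\W_\kappa$ is a model of $\IZF$ in the corresponding topos whenever $\kappa>|A|$ is strongly inaccessible, and a model of $\ZF$ if $\A$ is classical.

In the topos of sets much more is true. By Zermelo's theorem \cite{Zer}, the levels $V_\kappa$ with $\kappa$ inaccessible satisfy the second-order axioms of set theory, and up to isomorphism nothing else does. So the second-order axioms characterize these models and account exactly for the large cardinal hypothesis. The first-order axioms do neither.

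The passage from cardinals to models has been studied extensively in intuitionistic settings. Algebraic set theory carries it out for sheaf and realizability toposes \cite{JM,KvO}, and for subtoposes of nested realizability toposes \cite{MS}. Transitive second-order models, or inaccessible sets, were investigated over $\IZF$ by Friedman and \v{S}\v{c}edrov \cite{FS}, and their predicative version by Ziegler \cite{Zie}. The classification results known to us, on the other hand, rely on excluded middle. This is so for Zermelo's theorem and for its type-theoretic version \cite{KS}. It is also so for the work closest to ours, in which Krivine \cite{Kri} identifies the ordinals of a classical realizability model with those of an elementary extension of the ground model. Zermelo's argument cannot simply be internalized, since its conclusion that any two models are comparable can fail in the effective topos (Remark~\ref{compar}).

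In this paper we prove a classification for an arbitrary implicative algebra. Call a model of the second-order axioms \emph{full}, and call it \emph{large} if it contains $\W_{\mu^+}$, where $\mu=\max(|A|,\aleph_0)$. We show that, in the internal logic, the large full models are exactly the $\W_\kappa$, with $\kappa$ ranging over the constant object of inaccessible cardinals above $|A|$. The parameter $\kappa$ is unique modulo a filter, which is an intuitionistic counterpart of Krivine's ultrafilter. The fullness of $\W_\kappa$ is a direct refinement of the arguments of \cite{MM}. Our main contribution is the converse, in which Collection takes over the role played classically by the linearity of the ordinals.

We then ask whether the word ``large'' can be removed. It can for every partial combinatory algebra $R$: the full models in the realizability topos over $R$ are precisely the $\W_\kappa$ with $\kappa>|R|$ inaccessible. It can also be removed for algebras of size below every inaccessible cardinal which are classical or compatible with joins. It cannot be removed in general, as we show by constructing a counterexample from a measurable cardinal. However, any full model in a non-degenerate implicative topos yields an inaccessible cardinal in $\Set$.

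The last section collects these results in a strengthened form of the theorem of \cite{MM}, for which the large cardinal hypothesis is necessary as well as sufficient (Theorem~\ref{main} and Corollary~\ref{proper}).

\section{Second-order intuitionistic and classical set theory}

Our metatheory is $\mathbf{ZFC}$, and \emph{inaccessible} means uncountable and strongly inaccessible. We reason about toposes in their internal language.

A \emph{full model} in a topos is an object $M$ with a binary relation $\in$ which satisfies Extensionality, Pairing, Union, Power set and Infinity, as formulated in \cite[\S2]{MM}, together with the following axioms. The outer quantifiers range over power objects.
\begin{itemize}
\item[] $\mathbf{Sep}^2$)\ \ $\forall S\subseteq M\ \forall x\,\exists y\,\forall z\,(z\in y\leftrightarrow z\in x\wedge S(z))$
\item[] $\mathbf{Col}^2$)\ \ $\forall R\subseteq M\times M\ \forall x\,(\forall y\in x\,\exists z\,R(y,z)\to\exists u\,\forall y\in x\,\exists z\in u\,R(y,z))$
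\item[] $\mathbf{Ind}^2$)\ \ $\forall S\subseteq M\,(\forall x\,(\forall y\in x\,S(y)\to S(x))\to\forall x\,S(x))$
\end{itemize}
A relation satisfying $\mathbf{Ind}^2$ is called \emph{well-founded}. A full model is in particular a model of $\IZF$, and of $\ZF$ when the topos is Boolean.

We identify an element of an extensional structure with the set of its members. Thus, for a subset $S\subseteq M$, the formula $S\in M$ says that $S$ is the set of members of some element. A set is \emph{$M$-small}, or just \emph{small}, if it is the image of an element of $M$ under some function.

\begin{lemma}\label{small}
Let $M$ be a full model.
\begin{enumerate}
\item The set $\Omega$ of truth values is small. Subsets, quotients, binary products and power sets of small sets are small.
\item If $Q$ is small and $\forall k\in Q\,\exists z\in M\,R(k,z)$, then some $b\in M$ satisfies $\forall k\in Q\,\exists z\in b\,R(k,z)$.
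\item Every small subset of $M$ is an element of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By $\mathbf{Sep}^2$, power sets in $M$ contain all subsets. Part (i) follows, since $\Omega\cong\PP(\{\emptyset\})$ and a surjection $x\to Q$ induces a surjection $\PP(x)\to\PP(Q)$. For (ii), compose $R$ with such a surjection and use $\mathbf{Col}^2$. For (iii), apply (ii) to the equality relation and then use $\mathbf{Sep}^2$.
\end{proof}

\section{Implicative toposes and their constant objects}

An \emph{implicative algebra} $\A=(A,\le,\to,\Sigma)$ consists of a complete lattice, an implication and a separator \cite{miq1}. The implication is antitone in its first argument and preserves all meets in its second. The separator $\Sigma\subseteq A$ is upward closed, is closed under modus ponens and contains the combinators $\mathbf K$ and $\mathbf S$. Application is determined by $ab\le c\iff a\le b\to c$. Closed pure $\lambda$-terms denote elements of $\Sigma$, and $\beta$-reduction goes upwards in the order. For $S\subseteq A$ put
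\[
\exists S:=\bigwedge_{c\in A}\Bigl(\bigwedge_{a\in S}(a\to c)\to c\Bigr).
\]
Note that $\exists S\le\exists S'$ whenever each element of $S$ lies below an element of $S'$.

In the tripos $\mathsf P_\A$, predicates on a set $X$ are functions $X\to A$, and $\varphi$ entails $\psi$ if $\bigwedge_x(\varphi(x)\to\psi(x))\in\Sigma$. Quantification along a function is computed by applying $\bigwedge$ or $\exists$ to each fibre.

\begin{theorem}[Miquel \cite{miq2}]\label{miquel}
Every $\Set$-based tripos is isomorphic to $\mathsf P_\A$ for some implicative algebra $\A$.
\end{theorem}

Fix $\A$, let $\E=\Set[\mathsf P_\A]$ be its topos and let $\mu=\max(|A|,\aleph_0)$. We use the following standard properties of the constant objects functor $\Delta:\Set\to\E$; see \cite{HJP} and \cite[Chapter 2]{vO}.
\begin{itemize}
\item[(C1)] $\Delta$ preserves finite limits and the initial object. Every object of $\E$ is a quotient of a subobject of some $\Delta X$.
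\item[(C2)] Subobjects of $\Delta X$ correspond to equivalence classes of predicates on $X$. The correspondence respects substitution, connectives and quantifiers.
\item[(C3)] Let $T\subseteq\Delta A$ correspond to the identity of $A$. Internally, every subset of $\Delta X$ has the form $\{x\mid f(x)\in T\}$ for some $f\in\Delta(A^X)$. We say that $f$ \emph{represents} the subset.
\end{itemize}

We apply ordinary functions and relations to elements of constant objects without further notice: $f(x)$ stands for $(\Delta f)(x)$, and $R(x)$ stands for $x\in\Delta R$. The relation obtained in this way from ordinary membership is written $\eps$. We write $\langle R(x)\rangle\in\Delta2$ for the value of the characteristic function of $R$.

Surjections split in $\Set$, so $\Delta$ preserves them. Together with (C1), this gives the principle of \emph{transfer}: if $R_1,\dots,R_n,S$ are ordinary relations and
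\[
\forall\underline x\,\bigl(R_1(\underline x)\wedge\dots\wedge R_n(\underline x)\to\exists\underline y\,S(\underline x,\underline y)\bigr)
\]
is true, then it is valid in $\E$. The functions and relations involved may be defined using classical logic and choice. For example, in an internal argument, ``let $\beta$ be the least element of $X$, or $0$ if $X$ is empty'' means that we apply $\Delta$ of the function so described. Reasoning by cases does not transfer, and the Boolean algebra $\Delta2$ may be larger than $\{0,1\}$. The word \emph{externally} will signal an ordinary fact which is being transferred.

\begin{lemma}\label{ind}
If $\prec$ is a well-founded relation on a set $X$, then it is well-founded on $\Delta X$.
\end{lemma}
\begin{proof}
This is the fixed point argument of \cite{Kri,MM}. Let $\mathbf y\in\Sigma$ be Turing's combinator, so that $\mathbf ya\le a(\mathbf ya)$. For $f\in A^X$ put $a_f=\bigwedge_x\bigl((\bigwedge_{y\prec x}f(y))\to f(x)\bigr)$. Induction on $x$ gives $\mathbf ya_f\le a_f(\mathbf ya_f)\le f(x)$. Hence $\mathbf y\le\bigwedge_f(a_f\to\bigwedge_xf(x))$, which is the claim by (C2) and (C3).
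\end{proof}

\begin{lemma}\label{select}
For all sets $X,Y$ the following is valid in $\E$. Given $I\in\Delta(\PP X)$ and $R\subseteq\Delta X\times\Delta Y$, there is $J\in\Delta(\PP Y)$ with $|J|\le|I|\cdot|A|$ such that
\[
\forall x\eps I\,\bigl(\exists y\,R(x,y)\to\exists y\eps J\ R(x,y)\bigr).
\]
\end{lemma}
\begin{proof}
Let $f$ represent $R$. Externally, form $J$ from $f$ and $I$ by choosing, for each $x\in I$, one element of each non-empty fibre of $f(x,-)$. By transfer, for all $x\eps I$ and all $y$ there is $y'\eps J$ with $f(x,y')=f(x,y)$.
\end{proof}

\section{Implicative models of second-order $\mathbf{(I)ZF}$}

We recall the hierarchy of \cite{MM}. The set $W_\alpha$ of names consists of the partial functions from $W_\beta$ to $A$, for $\beta<\alpha$. The domain of a name $x$ is written $\partial_0(x)$. With $\times$ the conjunction of $\A$, one defines by recursion
\begin{align*}
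(z\in_\W x)&:=\exists\{x(t)\times(t=_\W z)\mid t\in\partial_0(x)\},\\
(x=_\W y)&:=\bigwedge_{t\in\partial_0(x)}(x(t)\to t\in_\W y)\ \times\bigwedge_{t\in\partial_0(y)}(y(t)\to t\in_\W x).
\end{align*}
It is shown in \cite[\S4.1]{MM}, with no use of inaccessibility, that $=_\W$ is an equivalence relation in the logic of the tripos and that $\in_\W$ respects it. So for each ordinal $\alpha$ we get an object $\W_\alpha=(W_\alpha,=_\W)$ of $\E$ with a relation $\in$.

Fix a regular cardinal $\lambda>\mu$, which we are free to enlarge. We work inside $\W:=\W_{\lambda^+}$, and we write $q:\Delta(W_{\lambda^+})\to\W$ for the quotient map. By (C2), the definition of $\in_\W$ reads
\begin{equation}\label{mem}
z\in q(x)\iff\exists t\eps\partial_0(x)\,\bigl(x(t)\in T\wedge q(t)=z\bigr).
\end{equation}
Elements of $\Delta(\lambda^+)$ are called \emph{$\Delta$-ordinals}. In internal arguments, ordinal variables range over them. For a $\Delta$-ordinal $\alpha$ we define the \emph{level}
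\[
\W_\alpha:=\{q(x)\mid x\eps W_\alpha\}\subseteq\W.
\]
This agrees with the previous notation when $\alpha$ is an ordinary ordinal. Unless we say otherwise, statements about levels are asserted in the internal logic of $\E$.

\subsection{Basic lemmas}

\begin{lemma}\label{levels}
The relation $\in$ on $\W$ is extensional and well-founded. Every subset of a level is an element of $\W$, and
\[
\W_\alpha=\bigcup_{\beta<\alpha}\PP(\W_\beta).
\]
In particular, levels increase with $\alpha$, are transitive, and contain all subsets of their elements.
\end{lemma}
\begin{proof}
Extensionality follows from \eqref{mem} and the definition of $=_\W$. Well-foundedness follows from \eqref{mem} and Lemma~\ref{ind}, applied to the relation $t\in\partial_0(x)$.

Let $S\subseteq\W_\beta$, let $f$ represent $q^{-1}(S)$, and let $x$ be the restriction of $f$ to $W_\beta$. Then $x\eps W_{\beta+1}$, and $q(x)=S$ by \eqref{mem}. Conversely, if $x\eps W_\alpha$, transfer gives $\beta<\alpha$ with $\partial_0(x)\subseteq W_\beta$, and then $q(x)\subseteq\W_\beta$.
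\end{proof}

\begin{lemma}\label{collapse}
Let $M$ be a quotient of a subobject of $\Delta I$, where $|I|<\lambda$, equipped with an extensional well-founded relation. There is a unique isomorphism from $M$ onto a transitive subobject of $\W_\lambda$.
\end{lemma}
\begin{proof}
Let $p$ be a partial function from $\Delta I$ to $\W_\lambda$. Apply Lemma~\ref{select} to the relation ``$p(i)$ is defined and equals $q(x)$'' on $\Delta I\times\Delta(W_\lambda)$. The resulting $J$ has size less than $\lambda$, so by transfer $J\subseteq W_\beta$ for some $\beta<\lambda$. The image of $p$ is therefore a subset of $\W_\beta$, and hence an element of $\W_\lambda$.

Consequently the well-founded recursion $\pi(x)=\{\pi(y)\mid y\in x\}$ defines a map $M\to\W_\lambda$ with transitive image. It is injective by induction and extensionality, so it is an isomorphism onto its image. Any isomorphism onto a transitive subobject satisfies the same recursion, which gives uniqueness.
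\end{proof}

A \emph{universe} is a transitive subset $M\subseteq\W_\lambda$ which is a full model. It is \emph{large} if $\W_{\mu^+}\subseteq M$. By Lemma~\ref{collapse}, every full model in $\E$ is uniquely isomorphic to a universe once $\lambda$ is big enough. We call the model large if this universe is large, that is, if $\W_{\mu^+}$ is isomorphic to a transitive subobject of the model.

\subsection{Validity of the second-order axioms}

Let $\In_\lambda$ be the set of inaccessible cardinals $\kappa$ with $|A|<\kappa\le\lambda$. All of them exceed $\mu^+$.

\begin{proposition}\label{exist}
For every $\kappa\in\Delta\In_\lambda$, the level $\W_\kappa$ is a large universe.
\end{proposition}
\begin{proof}
Lemma~\ref{levels} gives transitivity, largeness, Extensionality, $\mathbf{Sep}^2$ and $\mathbf{Ind}^2$.

Let $x\subseteq\W_\alpha$ and $y\subseteq\W_\beta$ with $\alpha,\beta<\kappa$. The element $\W_{\max(\alpha,\beta)+1}$ of $\W_\kappa$ contains $x$, $y$, the subsets of $x$ and the members of members of $x$. This gives Pairing, Power set and Union. The element $\W_\omega$ contains $\emptyset$ and is closed under $x\mapsto x\cup\{x\}$, which gives Infinity.

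For $\mathbf{Col}^2$, let $x\subseteq\W_\alpha$ with $\alpha<\kappa$, and let $R\subseteq\W_\kappa\times\W_\kappa$ be total on $x$. Apply Lemma~\ref{select} to $I=W_\alpha$ and the relation ``$t\eps W_\kappa$ and $R(q(s),q(t))$''. Externally $|W_\alpha|\cdot|A|<\kappa$ and $\kappa$ is regular. So there is $\gamma<\kappa$ with $J\cap W_\kappa\subseteq W_\gamma$, and $\W_\gamma\in\W_\kappa$ is the required set.
\end{proof}

\section{Classification of the large models}

\subsection{Comparing levels}

Distinct $\Delta$-ordinals may define the same level. We first determine when this happens.

\begin{lemma}\label{compare}
There are an ordinary ordinal $\nu<\mu^+$ and a function $g:2\times(\nu+1)\to A$, both independent of $\lambda$, such that for all $\Delta$-ordinals $\alpha,\beta$
\[
\W_\alpha\subseteq\W_\beta\iff g\bigl(\langle\alpha\le\beta\rangle,\min(\alpha,\beta,\nu)\bigr)\in T.
\]
\end{lemma}
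\begin{proof}
By Lemma~\ref{levels},
\begin{equation}\label{sim}
\W_\alpha\subseteq\W_\beta\iff\forall\alpha'<\alpha\ \exists\beta'<\beta\ (\W_{\alpha'}\subseteq\W_{\beta'}).
\end{equation}
By induction on $\alpha$, only one relation satisfies this recursion. By (C2) it corresponds to the predicate defined on ordinary ordinals by
\[
r(\alpha,\beta)=\bigwedge_{\alpha'<\alpha}\exists\{r(\alpha',\beta')\mid\beta'<\beta\}.
\]
The rest of the proof is a computation in $A$. The function $r$ is antitone in $\alpha$ and monotone in $\beta$. Define
\[
v(\alpha)=\bigwedge_{\alpha'<\alpha}\exists\{v(\alpha')\},\qquad u(\beta)=\exists\{u(\beta')\mid\beta'<\beta\}.
\]
We show by induction on $\alpha$ that $r(\alpha,\beta)$ is $v(\alpha)$ if $\alpha\le\beta$, and $u(\beta)$ otherwise. Suppose $\alpha\le\beta$. For each $\alpha'<\alpha$, the greatest of the values $r(\alpha',\beta')$ with $\beta'<\beta$ is $v(\alpha')$, so $r(\alpha,\beta)=v(\alpha)$. Suppose $\alpha>\beta$. The terms of the meet with $\alpha'\ge\beta$ are equal to $u(\beta)$, and the other terms lie above them, so $r(\alpha,\beta)=u(\beta)$.

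Since $v$ is antitone and $u$ is monotone, each changes its value at no more than $\mu$ successor steps. Choose $\nu<\mu^+$ with $v(\nu+1)=v(\nu)$ and $u(\nu+1)=u(\nu)$. Each value of $u$ or $v$ depends only on the set of its earlier values, so both are constant from $\nu$ on. Put $g(1,\xi)=v(\xi)$ and $g(0,\xi)=u(\xi)$.
\end{proof}

Fix such $\nu$ and $g$, and define
\[
D:=\{e\in\Delta2\mid g(e,\nu)\in T\}.
\]
For an ordinary relation $R$, we say that $R(x)$ holds \emph{modulo $D$} if $\langle R(x)\rangle\in D$. We abbreviate $\alpha\le\beta$ modulo $D$ to $\alpha\le_D\beta$, and similarly for $=$ and $<$.

\begin{lemma}\label{filter}
$D$ is a filter on $\Delta2$ and $0\notin D$. For $\alpha,\beta\ge\nu$,
\[
\W_\alpha\subseteq\W_\beta\iff\alpha\le_D\beta,\qquad
\W_\alpha=\W_\beta\iff\alpha=_D\beta,\qquad
\W_\alpha\in\W_\beta\iff\alpha<_D\beta.
\]
\end{lemma}
\begin{proof}
The first equivalence is a case of Lemma~\ref{compare}. It shows that $e\in D$ if and only if $\W_{\nu+1}\subseteq\W_{\nu+e}$. Hence $D$ is upward closed and contains $1$. It does not contain $0$, because $\W_\nu\notin\W_\nu$. If $e,e'\in D$, then
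\[
\W_{\nu+1}\subseteq\W_{\nu+e}\subseteq\W_{\nu+(e\wedge e')},
\]
where the second inclusion holds because $\langle e\le e\wedge e'\rangle\ge e'$. So $D$ is a filter, and the second equivalence follows. The third holds because $\W_\alpha\in\W_\beta$ is equivalent to $\W_{\alpha+1}\subseteq\W_\beta$.
\end{proof}

We will use two consequences freely. First, if finitely many relations hold modulo $D$, then so does every relation which they imply externally. Second, suppose that $\alpha$ belongs modulo $D$ to a non-empty ordinary set $S$. Applying a retraction onto $S$, we find $\alpha'\in\Delta S$ with $\alpha=_D\alpha'$. We call this \emph{adjusting} $\alpha$.

\subsection{Bounding levels inside a universe}

Throughout this subsection $M$ is a large universe.

\begin{lemma}\label{few}
If $X\in\Delta(\PP\lambda^+)$ and $|X|\le\mu$, then $\{\W_\gamma\mid\gamma\eps X\}$ is $M$-small.
\end{lemma}
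\begin{proof}
We may enlarge $X$ so that $\nu\subseteq X$. Let $\tau<\mu^+$ be the order type of $X$, and let $\pi(\gamma)$ be the order type of $X\cap\gamma$. Externally, $\pi$ restricts to an order isomorphism $X\to\tau$, and $\min(\pi(\gamma),\nu)=\min(\gamma,\nu)$. By Lemma~\ref{compare}, the assignment $\W_\gamma\mapsto\W_{\pi(\gamma)}$ for $\gamma\eps X$ is well defined and injective. Its values belong to $\W_\tau$, and $\W_\tau\in\W_{\mu^+}\subseteq M$.
\end{proof}

\begin{lemma}\label{code}
For every $a\in M$ there is a function $c$ from $\Delta(\PP\lambda)$ to an $M$-small set with the following property. If $c(X)=c(X')$, $\gamma\ge\nu$ and $\W_\gamma\subseteq a$, then $\langle\gamma\eps X\rangle=_D\langle\gamma\eps X'\rangle$.
\end{lemma}
\begin{proof}
Put
\[
c(X)=\bigl\{(\W_\gamma,\W_{\nu+\langle\gamma\eps X\rangle})\bigm|\gamma\ge\nu,\ \W_\gamma\subseteq a\bigr\}.
\]
This belongs to the small set $\PP(\PP(a)\times\W_{\nu+2})$. Under the stated assumptions, Lemma~\ref{filter} gives $\gamma'$ with $\gamma=_D\gamma'$ and $\langle\gamma\eps X\rangle=_D\langle\gamma'\eps X'\rangle$. The conclusion follows.
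\end{proof}

The next lemma is the main step. Classically the union of a set of levels is a level, but intuitionistically it need not be. We find a bounding level by applying Collection to the values of $c$ and then diagonalizing against the set so collected.

\begin{lemma}\label{bound}
For every $a\in M$ there is $\beta$ with $\nu\le\beta<\lambda$ and $\W_\beta\in M$, such that $\W_\alpha\in\W_\beta$ whenever $\nu\le\alpha<\lambda$ and $\W_\alpha\subseteq a$.
\end{lemma}
\begin{proof}
Take $c$ as in Lemma~\ref{code}. Let $\mathcal X$ be the ordinary set of all $X\subseteq\lambda$ with $\nu\subseteq X$ and $|X|\le\mu$. For $X\in\Delta\mathcal X$, the set
\[
X^*:=\{\W_\gamma\mid\gamma\eps X\}\cap M
\]
is an element of $M$, by Lemmas~\ref{few} and~\ref{small}(iii). Apply Lemma~\ref{small}(ii) to the image of $\Delta\mathcal X$ under $c$, and take the union of the resulting set. This gives $b\in M$ such that
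\begin{equation}\label{coll}
\forall X\in\Delta\mathcal X\ \exists X'\in\Delta\mathcal X\ \bigl(c(X')=c(X)\wedge (X')^*\subseteq b\bigr).
\end{equation}

Let $f_0,f_1\in\Delta(A^\lambda)$ represent $\{\gamma<\lambda\mid\W_\gamma\in M\}$ and $\{\gamma<\lambda\mid\W_\gamma\in b\}$. Let $X\in\Delta\mathcal X$ consist of the ordinals below $\nu$ and the least element of each non-empty fibre of $(f_0,f_1):\lambda\to A^2$. Take $X'$ as in \eqref{coll}. Let $\beta$ be the least ordinal at which $X$ and $X'$ differ, or $\lambda$ if they are equal. Then $\nu\le\beta\le\lambda$.

We claim that
\begin{equation}\label{catch}
\gamma<\beta\ \wedge\ \W_\gamma\in M\ \Longrightarrow\ \W_\gamma\in b.
\end{equation}
Indeed, let $\gamma'$ be the least element of the fibre containing $\gamma$. Then $\gamma'\eps X$ and $\gamma'<\beta$, so $\gamma'\eps X'$. From $f_0(\gamma')=f_0(\gamma)$ we get $\W_{\gamma'}\in(X')^*\subseteq b$. From $f_1(\gamma')=f_1(\gamma)$ we then get $\W_\gamma\in b$.

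It follows by induction that $\W_\delta\in M$ for all $\delta\le\beta$. For if $\W_\gamma\in M$ for all $\gamma<\delta$, then all these levels belong to $b$ by \eqref{catch}, so $\W_\delta$ is a subset of $\PP(\bigcup b)\in M$. In particular $\W_\beta\in M$.

Now let $\nu\le\alpha<\lambda$ and $\W_\alpha\subseteq a$, and put $\gamma=\min(\alpha,\beta)$. Lemma~\ref{code} gives $\langle\gamma\eps X\rangle=_D\langle\gamma\eps X'\rangle$. Externally, if $X$ and $X'$ agree at $\min(\alpha,\beta)$, then $\alpha<\beta$. Hence $\alpha<_D\beta$, that is, $\W_\alpha\in\W_\beta$.

Finally, $\W_\beta\in M\subseteq\W_\lambda$ gives $\beta<_D\lambda$. So we can adjust $\beta$ to satisfy $\nu\le\beta<\lambda$ without changing $\W_\beta$.
\end{proof}

\subsection{Every large universe is an inaccessible level}

\begin{theorem}\label{class}
It is valid in $\E$ that every large universe is equal to $\W_\kappa$ for some $\kappa\in\Delta\In_\lambda$. Hence $\kappa\mapsto\W_\kappa$ induces an isomorphism from $\Delta\In_\lambda/{=_D}$ onto the object of large universes in $\W_\lambda$.
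\end{theorem}
\begin{proof}
Let $M$ be a large universe, and put $C=\{\alpha\mid\nu\le\alpha<\lambda,\ \W_\alpha\in M\}$.

\emph{Step 1: every $x\in M$ is a subset of $\W_\beta$ for some $\beta\in C$.}
We use $\in$-induction. By the induction hypothesis, $\mathbf{Col}^2$ and Union, there is $a\in M$ such that each $y\in x$ satisfies $y\subseteq\W_\alpha\subseteq a$ for some $\alpha\in C$. Take $\beta\in C$ as in Lemma~\ref{bound}. For such $y$ and $\alpha$ we have $\W_\alpha\in\W_\beta$, and hence $y\in\W_\beta$. Thus $x\subseteq\W_\beta$.

\emph{Step 2: $M$ is a level.}
Let $f\in\Delta(A^\lambda)$ represent $C$, and for $\alpha<\lambda$ put
\[
\rho(\alpha)=\sup\{\gamma+1\mid\gamma<\lambda,\ f(\gamma)=f(\alpha)\}.
\]
Externally $\rho$ takes at most $\mu$ values. So $L=\{\W_{\rho(\alpha)}\mid\alpha\in C\}$ is small by Lemma~\ref{few}.

If $\alpha\in C$ and $\beta<\rho(\alpha)$, transfer gives $\gamma\ge\beta$ with $f(\gamma)=f(\alpha)$. Then $\gamma\in C$, and therefore $\PP(\W_\beta)\subseteq M$. So each member of $L$ is a subset of $M$. By Step 1, each element of $M$ is a subset of a member of $L$.

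The sets $L_x=\{w\in L\mid x\in w\}$, for $x\in M$, form a subset of the small set $\PP(L)$. By Lemma~\ref{small}(ii) there is $b\in M$ such that every $L_x$ equals $L_{x'}$ for some $x'\in b$. Take $w\in L$ with $b\subseteq w$. Then $w\in L_x$ for all $x\in M$, so $M=w$.

Thus $M=\W_\kappa$ for some $\kappa$ with $\nu<\kappa\le\lambda$. Largeness gives $\mu^+\le_D\kappa$, so after adjusting we have $\mu^+\le\kappa\le\lambda$.

\emph{Step 3: $\kappa$ is inaccessible modulo $D$.}
Externally, we attach to each ordinal $\kappa\in[\mu^+,\lambda]$ an ordinal $\theta\in[\nu,\kappa)$ and a function $h:\PP\lambda\to[\nu,\kappa)$ such that $h(X)$ depends only on $X\cap[\nu,\theta]$. If $\kappa$ is inaccessible, let $\theta=\nu$ and let $h$ be constantly $\nu$. Otherwise some $\xi<\kappa$ satisfies $\mathrm{cf}(\kappa)\le2^{|\xi|}$. In that case let $\theta=\nu+\xi$, which is less than $\nu+\kappa=\kappa$, and choose $h$ to be cofinal. Put $\kappa'=\sup_X(h(X)+1)$. Then $\kappa'<\kappa$ holds exactly when $\kappa$ is inaccessible.

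Now apply these functions to our $\Delta$-ordinal $\kappa$. Since $\W_\theta\in M$, we can take $c$ as in Lemma~\ref{code} for $a=\W_\theta$. Suppose that $c(X)=c(X')$. Let $\gamma$ be the least point of $[\nu,\theta]$ at which $X$ and $X'$ differ, or $\nu$ if there is none. Externally, agreement at $\gamma$ implies $h(X)=h(X')$. So Lemma~\ref{code} gives $h(X)=_Dh(X')$, and $\W_{h(X)}=\W_{h(X')}$.

Therefore $b=\{\W_{h(X)}\mid X\in\Delta(\PP\lambda)\}$ is small. It is a subset of $\W_\kappa=M$, so $b\in M$. Since $\W_{\kappa'}\subseteq\PP(\bigcup b)$, we get $\W_{\kappa'}\in\W_\kappa$, that is, $\kappa'<_D\kappa$. So $\kappa$ belongs to $\In_\lambda$ modulo $D$.

If the ordinary set $\In_\lambda$ is empty, this says that $0\in D$, which is absurd. Otherwise we adjust $\kappa$ to lie in $\Delta\In_\lambda$. The last assertion of the theorem follows from Proposition~\ref{exist} and Lemma~\ref{filter}.
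\end{proof}

\section{The size condition in realizability and forcing}

We now examine full models which are not assumed to be large.

\subsection{The case of classical realizability}

Suppose that $\E$ is Boolean, as it is when $\A$ is classical. Then any two levels are comparable under inclusion, by induction on $\alpha$. Indeed, if $\W_\alpha\not\subseteq\W_\beta$, then \eqref{sim} gives $\alpha'<\alpha$ with $\W_{\alpha'}\not\subseteq\W_{\beta'}$ for all $\beta'<\beta$. By the induction hypothesis $\W_{\beta'}\subseteq\W_{\alpha'}$ for all these $\beta'$, and so $\W_\beta\subseteq\W_\alpha$.

Comparing $\W_{\nu+e}$ with $\W_{\nu+\neg e}$ shows that $D$ is an ultrafilter. Hence $O=\Delta\lambda/{=_D}$ is linearly ordered. It is well-ordered, since $[\alpha]\mapsto\W_{\nu+\alpha}$ takes $<$ to $\in$. For classical realizability algebras, an ultrafilter with this property is due to Krivine \cite{Kri}.

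\begin{lemma}\label{height}
Let $\E$ be Boolean, and let $N$ be an object with a well-founded relation $\prec$, not necessarily extensional, which satisfies $\mathbf{Col}^2$ and the following conditions.
\begin{enumerate}
\item Each $x$ is a predecessor of some $z$ whose set of predecessors is downward closed.
\item For each $x$ there is $z$ such that every set of predecessors of $x$ is the set of all predecessors of some $w\prec z$.
\item Some element has a non-empty set of predecessors with no $\prec$-maximal member.
\end{enumerate}
If $\lambda$ is big enough, the rank function of $N$ maps it onto an initial segment $\{o\in O\mid o<[\kappa]\}$, and $\kappa$ is inaccessible modulo $D$.
\end{lemma}
\begin{proof}
Let $N$ be a quotient of a subobject of $\Delta I$, with $|I|<\lambda$. By Lemma~\ref{select} and the regularity of $\lambda$, every partial function from $N$ to $O$ is strictly bounded. So we can define $\rk(x)$ as the least strict upper bound of $\{\rk(y)\mid y\prec x\}$. As usual, $\rk$ maps downward closed sets onto initial segments. In particular its image is $\{o\mid o<[\kappa]\}$ for some $\kappa<\lambda$.

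The element in (iii) has a non-zero rank with no immediate predecessor. If $[0]<[n]<[\omega]$, then $[n]$ has the immediate predecessor $[n-1]$. Hence $\omega<_D\kappa$.

Suppose that $\kappa$ is not inaccessible modulo $D$. Since $D$ is an ultrafilter, we can adjust $\kappa$ to be a non-inaccessible ordinal above $\omega$. Transfer then gives $\theta<\kappa$ and a cofinal map $h:\PP(\theta+1)\to\kappa$. For $X\in\Delta(\PP\lambda)$ with $X\subseteq\theta+1$, put $\widetilde X=\{[\gamma]\mid\gamma\eps X\text{ modulo }D\}$. Considering the least point of difference, we see that $\widetilde X=\widetilde{X'}$ implies $X=_DX'$. So $[h(X)]$ depends only on $\widetilde X$.

Apply (i) to an element of rank $[\theta]$, and then apply (ii). We obtain $z$ such that every subset of $\{o\mid o\le[\theta]\}$, and in particular every $\widetilde X$, has the form $\{\rk(y)\mid y\prec w\}$ with $w\prec z$. By $\mathbf{Col}^2$ there is $b\in N$ such that every $[h(X)]$ is the rank of a predecessor of $b$. Write $\rk(b)=[\beta]$. Then $h(X)<_D\beta<_D\kappa$ for all $X$. But since $h$ is cofinal, transfer gives an $X$ with $\beta\le_Dh(X)$, a contradiction.
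\end{proof}

\begin{proposition}\label{classical}
If $\A$ is classical and no inaccessible cardinal is at most $|A|$, then every full model in $\E$ is large.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{height} to a universe $M$. Every inaccessible cardinal exceeds $\mu^+$, so $\mu^+<_D\kappa$. Since $M$ is a model of $\ZF$, the set $M_o=\{x\in M\mid\rk(x)<o\}$ is an element of $M$ for each $o<[\kappa]$. Its subsets are elements of $M$ of rank at most $o$. Induction on $\alpha\le\mu^+$ now gives $\W_\alpha\subseteq M_{[\alpha]}$.
\end{proof}

The Boolean case gives information about every implicative topos, through the double negation method of Friedman \cite{Fri} and Friedman and \v{S}\v{c}edrov \cite{FS}. For arbitrary $\A$, let $\sh:\E\to\B$ be sheafification for the double negation topology. The Boolean topos $\B$ is the topos of the tripos of $\neg\neg$-closed predicates of $\mathsf P_\A$, and its constant objects functor is $\sh\Delta$ \cite[Chapter 2]{vO}. By Theorem~\ref{miquel} it is an implicative topos.

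\begin{proposition}\label{necessary}
If $M$ is a full model in $\E$, then $\sh M$ satisfies the hypotheses of Lemma~\ref{height} in $\B$. Consequently, if $\E$ is non-degenerate and hosts a full model, there is an inaccessible cardinal.
\end{proposition}
\begin{proof}
Subsets of $\sh M$ and of its powers in $\B$ correspond to $\neg\neg$-stable subsets of $M$ and of its powers. Formulas about them are interpreted by the negative translation, with $y\prec x$ read as $\neg\neg(y\in x)$.

Well-foundedness follows from $\mathbf{Ind}^2$ for stable subsets. For $\mathbf{Col}^2$, use Collection in $M$ over $\{y\in x\mid\exists z\,R(y,z)\}$. For (i), take the transitive closure of $\{x\}$ in $M$. For (ii), take $z=\PP(x)$: a stable set $S$ of predecessors of $x$ is the set of all predecessors of $x\cap S$. Condition (iii) follows from Infinity.

If there is no inaccessible cardinal, Lemma~\ref{height} says that $0$ belongs to the filter of $\B$. Then $\B$ is degenerate, and hence so is $\E$.
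\end{proof}

\subsection{The case of intuitionistic realizability}

We begin with a criterion which holds for every $\A$.

\begin{lemma}\label{criterion}
A universe $M$ is large if $\Delta\mu$ is $M$-small.
\end{lemma}
\begin{proof}
For $\alpha<\mu^+$, transfer gives an injection of $\{\beta\mid\beta<\alpha\}$ into $\Delta\mu$. So if $\W_\beta\in M$ for all $\beta<\alpha$, these levels form an element of $M$, and then $\W_\alpha\in M$. By induction this holds for all $\alpha<\mu^+$, so $\W_{\mu^+}\subseteq M$.
\end{proof}

The algebra $\A$ is \emph{compatible with joins} if $\bigwedge_i(a_i\to b)=(\bigvee_ia_i)\to b$ for all families $(a_i)$ and all $b$. Existential quantification is then computed by joins. So the subobject $\Delta R$ corresponds to the predicate equal to $\top$ on $R$ and to $\bot$ elsewhere, and the term $\lambda x.xx$ realizes
\begin{equation}\label{two}
\forall e\in\Delta2\ \bigl(\neg(e=0)\to e=1\bigr).
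\end{equation}
It follows from \eqref{two} that $D=\{1\}$, that every $\Delta X$ is $\neg\neg$-separated, and that $\sh\Delta2=\{0,1\}$ in $\B$.

\begin{proposition}\label{joins}
If $\A$ is compatible with joins and no inaccessible cardinal is at most $|A|$, then every full model $M$ in $\E$ is large.
\end{proposition}
\begin{proof}
The filter of $\B$ is $\{1\}$. So Proposition~\ref{necessary} gives a rank function $\rk:\sh M\to\sh\Delta\lambda$, whose image contains $\mu$. By condition (i) of Lemma~\ref{height}, we have $\neg\neg\exists z\in M\,\Phi(z)$ in $\E$, where
\[
\Phi(z):\equiv\forall\alpha\in\Delta\mu\ \neg\neg\exists y\in z\ (\rk(y)=\alpha).
\]
The formula $\Phi$ is $\neg\neg$-stable and monotone in $z$. Collection over $\{\emptyset\mid\exists z\,\Phi(z)\}$, followed by Union, gives $z_0\in M$ with $(\exists z\,\Phi(z))\to\Phi(z_0)$. Hence $\Phi(z_0)$ holds. Since $\Delta\mu$ is separated, $\alpha\mapsto\{y\in z_0\mid\rk(y)=\alpha\}$ is an injection $\Delta\mu\to\PP(z_0)$. Now apply Lemma~\ref{criterion}.
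\end{proof}

Let $R$ be a non-trivial, hence infinite, partial combinatory algebra. Its realizability tripos is presented by an implicative algebra of size $\mu=2^{|R|}$ which is compatible with joins; see \cite{miq1} and \cite[\S5.2]{MM}. In its topos $\mathbf{RT}(R)$, the functor $\Delta$ is the inclusion of $\Set$ as the $\neg\neg$-sheaves, and its left adjoint is the global sections functor $\Gamma$ \cite{vO}. Here no assumption on size is needed.

\begin{theorem}\label{pca}
Every full model in $\mathbf{RT}(R)$ is large. Up to isomorphism, the full models in $\mathbf{RT}(R)$ are exactly the $\W_\kappa$ for ordinary inaccessible cardinals $\kappa>|R|$, and these are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
Let $M$ be a full model. The object $\Delta2$ is isomorphic to the subobject of $\neg\neg$-stable elements of $\Omega$. So it is small, and so is $Y=\PP(\Delta2)$. The associated sheaf $\Delta\Gamma Y$ embeds in $\PP(Y)$, so it is small too.

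By (C2), $\Gamma Y$ is the set of equivalence classes of predicates on $2$. For $S\subseteq R$ consider the predicate $\varphi_S=(S,R\setminus S)$. If $r\in R$ realizes $\varphi_{S'}\vdash\varphi_S$, then $S'=\{x\in R\mid rx\in S\}$. So each equivalence class contains at most $|R|$ of the $\varphi_S$, and $|\Gamma Y|\ge2^{|R|}=\mu$. Thus $\Delta\mu$ is small, and $M$ is large by Lemma~\ref{criterion}.

Since $D=\{1\}$ and $\Gamma\Delta\In_\lambda\cong\In_\lambda$, the rest follows from Lemma~\ref{collapse} and Theorem~\ref{class}.
\end{proof}

\begin{remark}\label{compar}
If $\In_\lambda$ has at least two elements, the object of universes in the effective topos contains a copy of $\Delta2$, whose equality is not decidable. So the trichotomy $M\in M'\vee M=M'\vee M'\in M$ for universes is not valid there.
\end{remark}

\subsection{The case of forcing}

Let $\A$ be a complete Heyting algebra $H$ with separator $\{\top\}$. Then $\E$ is the topos of sheaves on $H$, $\Delta$ is the constant sheaf functor, and $\A$ is compatible with joins. By Theorem~\ref{class}, the large full models correspond to the locally constant functions from the locale $H$ to the inaccessible cardinals above $|H|$. By Proposition~\ref{joins}, there are no other full models if $|H|$ is below every inaccessible cardinal. For bigger $H$ there may be others.

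\begin{proposition}\label{counter}
If there is a measurable cardinal, there are a topological space $Z$ and a full model in $\mathbf{Sh}(Z)$ which is not even locally isomorphic to a level.
\end{proposition}
\begin{proof}
Let $U$ be a normal ultrafilter on a measurable cardinal $\kappa$. Recall that $U$ is $\kappa$-complete, that it contains the set $J$ of inaccessible cardinals below $\kappa$, and that a regressive function on a set in $U$ is constant on a set in $U$ \cite[Chapter 10]{Jech}. Let $Z=J\cup\{\infty\}$. The points of $J$ are isolated, and the neighbourhoods of $\infty$ are the sets $S\cup\{\infty\}$ with $S\subseteq J$ and $S\in U$.

Every $\Delta$-ordinal is locally an ordinary ordinal, and in this proof all ordinals are ordinary. The stalk of $\W_\alpha$ at $i\in J$ is the von Neumann level $V_\alpha$. For $\alpha<\kappa$, its stalk at $\infty$ has size less than $\kappa$, by induction on $\alpha$. Indeed, a germ at $\infty$ of a subsheaf of $\W_\beta$ is determined by its stalk at $\infty$ and an element of the ultrapower $(V_{\beta+1})^J/U$. This ultrapower has size $|V_{\beta+1}|<\kappa$ by $\kappa$-completeness.

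For $\alpha<\kappa$ put $Z_\alpha=\{i\in J\mid i>\alpha\}\cup\{\infty\}$. Let $M$ be the union, over $\alpha<\kappa$, of the restrictions of $\W_\alpha$ to $Z_\alpha$. Then
\[
M_i=V_i\quad(i\in J),\qquad M_\infty=\bigcup_{\alpha<\kappa}(\W_\alpha)_\infty.
\]
We have $Z_{\alpha+1}=Z_\alpha$, $Z_\alpha\cap Z_\beta=Z_{\max(\alpha,\beta)}$ and $Z_\omega=Z$. So all axioms other than $\mathbf{Col}^2$ hold as in Proposition~\ref{exist}. At an isolated point $i$, $\mathbf{Col}^2$ holds because $i$ is inaccessible.

Let $x$ and $R$ satisfy the premise of $\mathbf{Col}^2$ on a neighbourhood of $\infty$. This means that the projection $R\cap(x\times M)\to x$ is surjective on each stalk there. For each $i$ in the neighbourhood choose $\gamma_i<i$ such that all elements of $x_i$ have witnesses in $V_{\gamma_i}$. By normality, $\gamma_i$ has a constant value $\gamma$ on a set in $U$. Near $\infty$ we have $x\subseteq\W_\alpha$ for some $\alpha<\kappa$, so $|x_\infty|<\kappa$. After increasing $\gamma<\kappa$, all elements of $x_\infty$ therefore have witnesses in $(\W_\gamma)_\infty$. Thus, on a smaller neighbourhood of $\infty$, we have $\W_\gamma\in M$ and $R\cap(x\times\W_\gamma)\to x$ is surjective. This proves $\mathbf{Col}^2$.

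Every neighbourhood of $\infty$ contains isolated points at which the stalks $V_i$ of $M$ are non-isomorphic. So $M$ is not isomorphic to any $\W_\alpha$ on such a neighbourhood.
\end{proof}

\section{Full models of $\mathbf{(I)ZF}$ in tripos toposes}

We can now state the strengthening of the theorem of Maschio and Miquel \cite[\S6]{MM}.

\begin{theorem}\label{main}
Let $\A$ be an implicative algebra whose topos $\E$ is non-degenerate.
\begin{enumerate}
\item For every inaccessible $\kappa>|A|$, the object $\W_\kappa$ is a large full model of $\IZF$, and of $\ZF$ if $\A$ is classical.
\item Conversely, let $M$ be a large full model in $\E$. If $\lambda$ is big enough, it is valid in $\E$ that $M\cong\W_\kappa$ for some $\kappa\in\Delta\In_\lambda$. The isomorphism is unique, and $\kappa$ is unique modulo $D$. In particular, $\E$ hosts a large full model if and only if there is an inaccessible cardinal above $|A|$.
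\item If $\E$ hosts any full model, there is an inaccessible cardinal.
\item Every full model is large if $\A$ comes from a partial combinatory algebra. The same holds if $|A|$ is below every inaccessible cardinal and $\A$ is classical or compatible with joins.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Proposition~\ref{exist}. Part (ii) follows from Lemma~\ref{collapse} and Theorem~\ref{class}, since $\Delta\emptyset$ is initial. Part (iii) is Proposition~\ref{necessary}. Part (iv) combines Theorem~\ref{pca} with Propositions~\ref{classical} and~\ref{joins}.
\end{proof}

By Proposition~\ref{counter}, if a measurable cardinal exists, a full model which is not large need not be a level at all. We do not know whether the assumption ``classical or compatible with joins'' is needed in (iv).

Finally, the hypothesis under which \cite{MM} treats all triposes at once is exactly the one required for full models.

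\begin{corollary}\label{proper}
The following are equivalent.
\begin{enumerate}
\item There is a proper class of inaccessible cardinals.
\item Every topos obtained from a $\Set$-based tripos hosts a full model of $\IZF$.
\item For every partial combinatory algebra $R$, the topos $\mathbf{RT}(R)$ hosts a full model of $\IZF$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{miquel} and Proposition~\ref{exist} show that (i) implies (ii), and (iii) is a special case of (ii). Closed $\lambda$-terms with constants from a given set, taken modulo $\beta$-conversion, form combinatory algebras of arbitrarily large size. So (iii) implies (i) by Theorem~\ref{pca}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Fri} H.~Friedman, \emph{The consistency of classical set theory relative to a set theory with intuitionistic logic}, J. Symbolic Logic 38 (1973).
\bibitem{FS} H.~Friedman and A.~\v{S}\v{c}edrov, \emph{Large sets in intuitionistic set theory}, Ann. Pure Appl. Logic 27 (1984).
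\bibitem{HJP} J.~M.~E. Hyland, P.~T. Johnstone and A.~M. Pitts, \emph{Tripos theory}, Math. Proc. Cambridge Philos. Soc. 88 (1980).
\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.
\bibitem{JM} A.~Joyal and I.~Moerdijk, \emph{Algebraic Set Theory}, London Math. Soc. Lecture Note Series 220, Cambridge University Press, 1995.
\bibitem{KS} D.~Kirst and G.~Smolka, \emph{Categoricity results and large model constructions for second-order ZF in dependent type theory}, J. Automated Reasoning 63 (2019).
\bibitem{KvO} C.~Kouwenhoven-Gentil and J.~van Oosten, \emph{Algebraic set theory and the effective topos}, J. Symbolic Logic 70 (2005).
\bibitem{Kri} J.-L. Krivine, \emph{On the structure of classical realizability models of ZF}, arXiv:1408.1868.
\bibitem{MM} S.~Maschio and A.~Miquel, \emph{Implicative models of set theory}, Electronic Notes in Theoretical Informatics and Computer Science 3 (MFPS 2023), arXiv:2310.10576.
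\bibitem{MS} S.~Maschio and T.~Streicher, \emph{Models of intuitionistic set theory in subtoposes of nested realizability toposes}, Ann. Pure Appl. Logic 166 (2015), arXiv:1407.2287.
\bibitem{miq1} A.~Miquel, \emph{Implicative algebras: a new foundation for realizability and forcing}, Math. Structures Comput. Sci. 30 (2020), arXiv:1802.00528.
\bibitem{miq2} A.~Miquel, \emph{Implicative algebras II: completeness w.r.t. Set-based triposes}, preprint, 2020.
\bibitem{vO} J.~van Oosten, \emph{Realizability: An Introduction to its Categorical Side}, Elsevier, 2008.
\bibitem{Zer} E.~Zermelo, \emph{\"Uber Grenzzahlen und Mengenbereiche}, Fund. Math. 16 (1930).
\bibitem{Zie} A.~Ziegler, \emph{Large Sets in Constructive Set Theory}, PhD thesis, University of Leeds, 2014.
\end{thebibliography}
\end{document}
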